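\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.3cm,a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\UU}{\mathcal U}
\newcommand{\KK}{\mathcal K}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathbb E}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[The nonlinear Hille--Yosida theorem]{The nonlinear Hille--Yosida theorem beyond smoothness and reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when every nonexpansive semigroup on a Banach space is generated by an m-accretive operator through the exponential formula. In infinite dimensions, the classical results require a reflexive space with a smooth norm. We settle the problem on the whole Lebesgue scale: the answer for $L^p(\mu)$, $1\le p\le\infty$, is positive exactly when $p>1$ or $\mu$ is purely atomic. More generally, it is positive in all $1$-injective spaces, in all dual spaces with weak$^*$ uniform normal structure, such as the Hardy space $H^1$ and the trace class, and in reflexive spaces with an asymptotically uniformly smooth renorming. In every reflexive space, we obtain generators for semigroups that are Lipschitz in time on bounded sets. All these generators arise as fixed points of a single nonexpansive map. The counterexample on $L^1[0,1]$ consists of order- and integral-preserving isometries. A generator for it would yield a strong solution of the equation of sticky Brownian motion.
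\end{abstract}

\maketitle

\section{Introduction}

The theorem of Crandall and Liggett \cite{CL} associates a nonexpansive semigroup with every accretive operator $A$ satisfying a range condition, in any Banach space, by the formula
\begin{equation}\label{eq:exp}
S(t)x=\lim_{n\to\infty}\Big(\Id+\frac tnA\Big)^{-n}x .
\end{equation}
Much of the subsequent theory takes $A$ as given. This includes the logical systems of Pischke \cite{Pis}, which are the starting point of this paper and in which the semigroup is axiomatized through \eqref{eq:exp}. The scope of that theory depends on the converse question: does every nonexpansive semigroup arise in this way? For linear semigroups, the positive answer is one half of the Hille--Yosida theorem.

\medskip

In Hilbert spaces, the answer is positive by the work of K\=omura \cite{Kom} and of Crandall and Pazy \cite{CP}. Crandall and Liggett \cite{CL2} treated finite-dimensional spaces and showed that the generator need not be unique. Baillon \cite{Bai} covered uniformly smooth spaces, and Reich \cite{Rei80,Rei81} covered reflexive spaces with a uniformly G\^ateaux differentiable norm. See \cite{HJ} for an account of the problem. These infinite-dimensional results leave out spaces of type $L^1$ and $L^\infty$, although such spaces are a main reason for the generality of \cite{CL}.

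\medskip

Following the formulation in \cite{Rei81}, we say that a Banach space $X$ has the \emph{Hille--Yosida property} if every nonexpansive semigroup on a nonexpansive retract of $X$, in particular on $X$ itself, is generated by an m-accretive operator. Our first result decides both endpoints of the Lebesgue scale.

\begin{theorem}\label{thm:Lp}
Let $\mu$ be a $\sigma$-finite measure and $1\le p\le\infty$. Then $L^p(\mu)$ has the Hille--Yosida property if and only if $p>1$ or $\mu$ is purely atomic.
\end{theorem}

The positive part is a case of the following theorem, whose geometric notions are recalled in Section \ref{sec:geom}.

\begin{theorem}\label{thm:pos}
Each of the following spaces has the Hille--Yosida property:
\begin{enumerate}[label=(\alph*)]
\item $C(K)$ for $K$ compact and extremally disconnected, i.e.\ every $1$-injective space;
\item every dual space with weak$^*$ uniform normal structure, for instance $\ell^1$, the Hardy space $H^1$ of the disc and the trace class on a separable Hilbert space;
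\item every reflexive space that has an equivalent asymptotically uniformly smooth norm.
\end{enumerate}
In cases (b) and (c), every nonexpansive semigroup on a weak$^*$ closed convex set also has a generator.
\end{theorem}

To our knowledge, these are the first nonreflexive spaces shown to have the property. Under a regularity assumption on the semigroup, reflexivity alone suffices.

\begin{theorem}\label{thm:refl}
Let $X$ be reflexive and let $S$ be a nonexpansive semigroup on a closed convex set $C$. Suppose that there are closed convex $S$-invariant sets $C_1\subseteq C_2\subseteq\dots$ with union dense in $C$ such that
\[
\sup\{\norm{S(t)z-z}/t\mid t>0,\ z\in B\}<\infty
\]
for every bounded subset $B$ of any $C_k$. Then $S$ has a generator, which is m-accretive if $C=X$.
\end{theorem}

The negative part of Theorem \ref{thm:Lp} holds already among the semigroups typical of applications in $L^1$, namely those with a comparison principle and conservation of mass.

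\begin{theorem}\label{thm:neg}
There is a strongly continuous semigroup of order-preserving and integral-preserving isometries of the whole space $L^1[0,1]$ into itself which has no generator.
\end{theorem}

The classical proofs show that the resolvents of $(\Id-S(h))/h$ converge as $h\to0$. We instead construct the flows obtained by adding a force $(x-u)/\lambda$ to the evolution, and take $(\Id+\lambda A)^{-1}x$ to be the equilibrium of that flow. The candidates $U$ for these flows form a convex set. On it, the map $(\QQ U)_t=U_{t/2}\circ U_{t/2}$ is nonexpansive, and its fixed points yield generators. The problem thereby becomes one of metric fixed point theory.

\medskip

From that theory we borrow the minimal invariant sets of Kirk \cite{Kir}, the lattice argument of Sine \cite{Sin} and Soardi \cite{Soa}, and the coefficient of Bynum \cite{Byn}. Case (c) uses the concentration argument of Kalton and Randrianarivony \cite{KR}. It also nests resolvents and averages, as is done in \cite{Mau,OAI,Bar}. Theorem \ref{thm:neg} is an analogue of the fixed point free isometry of Alspach \cite{Als}, and it rests on the work of Chitashvili \cite{Chi} and Warren \cite{War} on sticky Brownian motion. We do not decide whether every reflexive space has the Hille--Yosida property (see Section \ref{sec:logic}).

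\section{Preliminaries}

\subsection{Semigroups and their generators}

All spaces are real and nonzero, and complex spaces are regarded as real ones. A \emph{nonexpansive semigroup} on a nonempty closed set $C\subseteq X$ is a family of nonexpansive maps $S(t):C\to C$, $t\ge0$, with $S(0)=\Id$, $S(t+s)=S(t)S(s)$ and continuous orbits $t\mapsto S(t)z$.

An operator $A\subseteq X\times X$ is \emph{accretive} if $\norm{y-y'}\le\norm{y-y'+\gamma(v-v')}$ for all $(y,v),(y',v')\in A$ and $\gamma>0$. It is \emph{m-accretive} if in addition $\ran(\Id+\lambda A)=X$ for all $\lambda>0$.

\begin{definition}
An accretive operator $A$ is a \emph{generator} of $S$ if $\overline{\dom A}=C\subseteq\ran(\Id+\lambda A)$ for all $\lambda>0$ and \eqref{eq:exp} holds for all $x\in C$ and $t\ge0$.
\end{definition}

The following standard result is used only for the counterexample. See also \cite[Section 4.1]{Barbu}.

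\begin{theorem}[Crandall and Liggett \cite{CL}, B\'enilan \cite{Ben}]\label{thm:ben}
Let $A$ be m-accretive with dense domain and let $e\in X$. Then $A$ and $A-e$ generate semigroups $S$ and $S_e$ on $X$. For all $u,z\in X$, the function $w(t)=S_e(t)u-S(t)z$ satisfies
\[
\norm{w(t)}\le\norm{w(0)}+\int_0^t\big(\norm{w(r)+e}-\norm{w(r)}\big)\,\mathrm dr .
\]
\end{theorem}

\subsection{Two geometric properties}\label{sec:geom}

Fix a free ultrafilter $\omega$ on $\mathbb N=\{1,2,\dots\}$. The symbol $\lim_n$ denotes the limit along $\omega$.

\begin{definition}
A dual space has \emph{weak$^*$ uniform normal structure} if there is a $\theta<1$ such that every bounded sequence $(y_n)$ with weak$^*$ limit $y$ along $\omega$ satisfies
\begin{equation}\label{eq:N}
\lim_n\norm{y_n-y}\le\theta\lim_m\lim_n\norm{y_m-y_n}.
\end{equation}
\end{definition}

In $\ell^1=c_0^*$ we have $\lim_n\norm{a-y_n}=\norm{a-y}+\lim_n\norm{y_n-y}$ for every $a$, so $\theta=1/2$ works.

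More examples come from the weak$^*$ uniform Kadec--Klee property. It provides a $\delta>0$ such that weak$^*$ limits of $\frac12$-separated sequences in the unit ball have norm at most $1-\delta$. If the space is reflexive or has a separable predual, this implies \eqref{eq:N} with $\theta=\max\{\frac12,1-\delta\}$. Indeed, suppose that $y=0$, $\lim_n\norm{y_n}>\frac12$ and $\lim_m\lim_n\norm{y_m-y_n}<1$. For $\omega$-almost all $m$, the sequence $(y_m-y_n)_n$ has a $\frac12$-separated subsequence in the unit ball with weak$^*$ limit $y_m$, so $\norm{y_m}\le1-\delta$. The property holds in uniformly convex spaces, in the trace class \cite{Len} and in $H^1$ \cite{BDDL}.

\medskip

A norm $|\cdot|$ is \emph{asymptotically uniformly smooth} if for every $\eta>0$ there is a $\delta>0$ such that, for each unit vector $x$, there is a closed subspace $Y$ of finite codimension with $|x+h|\le1+\eta|h|$ for all $h\in Y$ with $|h|\le\delta$. Uniformly smooth norms are examples. So are the norms of $\ell^2$-sums of arbitrary finite-dimensional spaces, which need not be superreflexive.

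\begin{lemma}[essentially \cite{KR}]\label{lem:KR}
If $X$ has an equivalent asymptotically uniformly smooth norm, there is an $l\in\mathbb N$ with the following property. For $1\le j\le l$, let $h_j:\mathbb N^j\to X$ satisfy $\norm{h_j}\le2b/l$ and tend weakly to $0$ along $\omega$ in its last variable. Then
\[
\lim_{n_1}\dots\lim_{n_l}\Big\lVert\sum_{j=1}^lh_j(n_1,\dots,n_j)\Big\rVert\le b/2 .
\]
\end{lemma}

\begin{proof}
Let $\norm\cdot\le|\cdot|\le L\norm\cdot$, take $\delta$ for $\eta=1/(8L)$, and let $l\ge8L/\delta$. We may assume $b>0$. Put $a=2Lb/l\le\delta b/4$.

Let $r\ge b/4$ and $|x|\le r$. Then $\lim_{n_j}|x+h_j|\le r+\eta a$. For $|x|=r$, this holds because $|h_j|\le a\le\delta r$ and the distance from $h_j$ to any closed subspace of finite codimension tends to $0$. It follows for $|x|<r$ by convexity.

So adding one term and passing to the limit in its last variable raises the maximum of $b/4$ and the $|\cdot|$-norm of the partial sum by at most $\eta a$. The iterated limit is therefore at most $b/4+l\eta a=b/2$.
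\end{proof}

\section{Treating generators as fixed points}\label{sec:red}

In this section $X$ is any Banach space and $S$ is a nonexpansive semigroup on $C$. We fix a closed convex set $D\supseteq C$ with a nonexpansive retraction $R:D\to C$. The two cases of interest are $D=X$ and $D=C$. Put $T(t)=S(t)R$, so that $T(t+s)=T(t)T(s)$ and $T(0)=R$.

\subsection{Approximate forced flows}

A \emph{force} is a map $f:X\to X$ of the form $f(z)=(x_f-z)/\lambda_f$ with $x_f\in D$ and $\lambda_f>0$. A \emph{node} is a triple $\nu=(f,t,z)$ where $f$ is a force, $t\le\lambda_f$ is an integer power of $2$, and $z\in D$. For continuous $g:X\to X$ we write
\[
[g]_{t,z}:=\max_{0\le s\le t}\norm{g(T(s)z)} .
\]

\begin{definition}
Let $\UU$ be the set of all families $U$ that assign a point $U^f_tz\in D$ to each node and satisfy, whenever the terms are defined,
\begin{align}
\norm{U^f_tz-U^f_tz'}&\le e^{-t/\lambda_f}\norm{z-z'},\tag{U1}\\
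\norm{U^f_tz-T(t)z}&\le t[f]_{t,z},\tag{U2}\\
\norm{U^f_tz-U^g_tz}&\le t[f-g]_{t,z}+\kappa t^2[f]_{t,z},\qquad\kappa=|\lambda_f^{-1}-\lambda_g^{-1}|.\tag{U3}
\end{align}
For $U\in\UU$, define $(\QQ U)^f_t:=U^f_{t/2}\circ U^f_{t/2}$.
\end{definition}

\begin{lemma}\label{lem:U}
The set $\UU$ is nonempty and convex, and $\QQ\UU\subseteq\UU$.
\end{lemma}

\begin{proof}
Convexity is clear. The family $U^f_t=(\Id+tf)\circ T(t)$ takes values in $D$ because $t\le\lambda_f$, and it satisfies (U1)--(U3).

Let $U\in\UU$ and $t=2s$. Condition (U1) for $\QQ U$ is immediate. For (U2), we have
\[
\norm{U^f_sU^f_sz-T(t)z}\le\norm{U^f_sz-T(s)z}+\norm{U^f_sT(s)z-T(s)T(s)z}\le t[f]_{t,z}.
\]
For (U3), put $M=[f]_{t,z}$ and $z_1=U^f_sz$, so that $\norm{z_1-T(s)z}\le sM$. The map $f-g$ is $\kappa$-Lipschitz and $f$ is $\lambda_f^{-1}$-Lipschitz. Hence $[f-g]_{s,z_1}\le[f-g]_{t,z}+\kappa sM$ and $[f]_{s,z_1}\le2M$. It follows that
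\[
\norm{U^f_sU^f_sz-U^g_sU^g_sz}\le\norm{U^f_sz_1-U^g_sz_1}+\norm{U^f_sz-U^g_sz}\le2s[f-g]_{t,z}+4\kappa s^2M .\qedhere
\]
\end{proof}

\subsection{From a fixed point to a generator}

\begin{proposition}\label{pro:gen}
If $\QQ$ has a fixed point in $\UU$, then $S$ has a generator $A$ with $D\subseteq\ran(\Id+\lambda A)$ for all $\lambda>0$. With $J_\lambda=(\Id+\lambda A)^{-1}$, we have for $x\in C$, $(y,v)\in A$ and $t>0$:
\begin{equation}\label{eq:bounds}
\norm{J_tx-x}\le3\max_{s\le t}\norm{S(s)x-x},\qquad\norm{S(t)y-y}\le t\norm v .
\end{equation}
\end{proposition}

\begin{proof}
Let $\QQ U=U$ and $f(z)=(x-z)/\lambda$. The maps $U^f_t$ are strict contractions of $D$, and each is the square of the next. So they have a common unique fixed point $y$, which we call $J_\lambda x$. By (U2), $\norm{y-T(t)y}\to0$ as $t\to0$, and thus $y=Ry\in C$. Define
\[
A:=\big\{\big(J_\lambda x,(x-J_\lambda x)/\lambda\big)\mid x\in D,\ \lambda>0\big\}.
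\]
Clearly $D\subseteq\ran(\Id+\lambda A)$.

\emph{Accretivity.} Let $y=J_\lambda x$ and $v=f(y)$, and let $g(z)=(x'-z)/\gamma$ be another force. By (U1) and (U3),
\[
(1-e^{-t/\gamma})\norm{J_\gamma x'-y}\le\norm{U^g_ty-y}=\norm{U^g_ty-U^f_ty}\le t\norm{v-g(y)}+o(t).
\]
Letting $t\to0$, we obtain
\begin{equation}\label{eq:res}
\norm{J_\gamma x'-y}\le\norm{x'-y-\gamma v}\qquad((y,v)\in A,\ x'\in D,\ \gamma>0).
\end{equation}
Let also $(y',v')\in A$. For small $\gamma$, the point $x'=y'+\gamma v'$ lies in $D$, and \eqref{eq:res} applied to $(y',v')$ gives $J_\gamma x'=y'$. Now \eqref{eq:res} applied to $(y,v)$ is the inequality defining accretivity. It extends to all $\gamma>0$ by convexity of the norm. In particular $J_\lambda=(\Id+\lambda A)^{-1}$ on $D$, and this map is nonexpansive.

\emph{The bounds.} For $z\in C$ and small dyadic $t$, (U1) and (U2) give
\[
\norm{y-S(t)z}\le e^{-t/\lambda}\norm{y-z}+t[f]_{t,z}.
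\]
Apply this at each point of the orbit of $z$. The lower right Dini derivative of the continuous function $a(t)=\norm{y-S(t)z}$ is then everywhere at most $(\norm{x-S(t)z}-a(t))/\lambda$. Integration yields, for all $t\ge0$,
\begin{equation}\label{eq:int}
\norm{J_\lambda x-S(t)z}\le e^{-t/\lambda}\norm{J_\lambda x-z}+\frac1\lambda\int_0^te^{-(t-s)/\lambda}\norm{x-S(s)z}\,\mathrm ds .
\end{equation}
Take $z=x\in C$ and $\lambda=t$, and put $\varrho=\max_{s\le t}\norm{S(s)x-x}$. This gives $(1-e^{-1})\norm{J_tx-x}\le(2-e^{-1})\varrho$. The first bound in \eqref{eq:bounds} follows, and so $\overline{\dom A}=C$. By (U2), $\norm{S(kh)y-y}\le kh[f]_{h,y}$ for $k\in\mathbb N$ and small dyadic $h$. Letting $h\to0$ with $kh\to t$ gives the second bound.

\emph{The exponential formula.} We use a classical estimate (cf.\ \cite{MO}). Fix $(y,v)\in A$ and any $\lambda>0$, and put $a_n(t)=\norm{J_\lambda^ny-S(t)y}^2$. Then $a_0(t)\le t^2\norm v^2$, and $a_n(0)\le(n\lambda)^2\norm v^2$ by \eqref{eq:res}. By \eqref{eq:int} and Jensen's inequality,
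\[
a_n(t)\le e^{-t/\lambda}a_n(0)+\frac1\lambda\int_0^te^{-(t-s)/\lambda}a_{n-1}(s)\,\mathrm ds .
\]
The functions $q_n(t)=(n\lambda-t)^2+\lambda t$ satisfy this recursion with equality, since $\lambda q_n'+q_n=q_{n-1}$. Hence $a_n\le\norm v^2q_n$ by induction. For $\lambda=t/n$ this reads
\[
\norm{J^n_{t/n}y-S(t)y}\le t\norm v/\sqrt n .
\]
Formula \eqref{eq:exp} follows on $C$ by density and nonexpansiveness.
\end{proof}

\subsection{The map $\QQ$ is nonexpansive}

For $U\in\UU$ and a node $\nu=(f,t,z)$, define the \emph{velocity} and the two \emph{$U$-children} by
\[
v_U(\nu):=\frac{U^f_tz-z}t,\qquad\nu':=(f,t/2,z),\qquad\nu'':=(f,t/2,U^f_{t/2}z).
\]
For all $V\in\UU$ we have
\begin{gather}
v_{\QQ U}(\nu)=\tfrac12v_U(\nu')+\tfrac12v_U(\nu''),\label{eq:vel}\\
\norm{v_{\QQ U}(\nu)-v_{\QQ V}(\nu)}\le\tfrac12\norm{v_U(\nu')-v_V(\nu')}+\tfrac12\norm{v_U(\nu'')-v_V(\nu'')}.\label{eq:key}
\end{gather}
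For \eqref{eq:key}, insert $V^f_{t/2}U^f_{t/2}z$ and use that $V^f_{t/2}$ is nonexpansive.

Given a node $(f,t_0,z_0)$, put $M=[f]_{t_0,z_0}$, $z(0)=z_0$ and $z(s)=T(s)z_0$ for $s>0$. The \emph{cone} of this node is the set $N$ of all nodes $(f,t,z)$ such that
\[
\norm{z-z(s)}\le sM\quad\text{for some }s\in[0,t_0-t].
\]
It contains $(f,t_0,z_0)$. It also contains the $U$-children of its elements for every $U\in\UU$, because
\[
\norm{U^f_{t/2}z-z(s+t/2)}\le\norm{z-z(s)}+\norm{U^f_{t/2}z(s)-T(t/2)z(s)}\le(s+t/2)M .
\]
On $N$ we have $[f]_{t,z}\le M+sM/\lambda_f\le2M$. By (U2), the pseudometric
\[
d_N(U,V):=\sup_{\nu\in N}\norm{v_U(\nu)-v_V(\nu)}
\]
is therefore bounded on $\UU$ by $c_N:=4M$. By \eqref{eq:key},
\begin{equation}\label{eq:nonexp}
d_N(\QQ U,\QQ V)\le d_N(U,V).
\end{equation}
The pseudometrics $d_N$ separate the elements of $\UU$. A sequence that is Cauchy for every $d_N$ converges for every $d_N$ to an element of $\UU$.

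\section{Solving the fixed point problem}

By Proposition \ref{pro:gen}, Theorems \ref{thm:pos} and \ref{thm:refl} follow once we find a fixed point of $\QQ$ in each case.

\subsection{Injective spaces}

\begin{proof}[Proof of Theorem \ref{thm:pos}(a)]
Let $D=X=C(K)$, which is an order complete lattice. If two bounded families satisfy $\norm{a_i-b_i}\le c$ for all $i$, then their suprema are at distance at most $c$, and so are their infima. Hence $\UU$ is closed under pointwise suprema and infima of nonempty subsets, which exist by (U2).

An \emph{interval} is a set $[U^-,U^+]=\{U\in\UU\mid U^-\le U\le U^+\}$ with $U^-\le U^+$ in $\UU$. The set $\UU$ is an interval, and so is the intersection of a chain of intervals. By Zorn's lemma, there is a minimal $\QQ$-invariant interval $\KK=[U^-,U^+]$. The interval $[\inf\QQ\KK,\sup\QQ\KK]\subseteq\KK$ is invariant too, so $U^-=\inf\QQ\KK$ and $U^+=\sup\QQ\KK$.

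Fix a cone $N$, put $\delta=d_N(U^-,U^+)$ and let
\[
\KK':=\{U\in\KK\mid d_N(U,V)\le\delta/2\text{ for all }V\in\KK\}.
\]
This set contains $(U^-+U^+)/2$. Closed $d_N$-balls are order convex and closed under suprema and infima, so $\KK'$ is an interval.

If $U\in\KK'$, then by \eqref{eq:nonexp} the ball of radius $\delta/2$ around $\QQ U$ contains $\QQ\KK$. It thus contains $U^-$ and $U^+$, and hence all of $\KK$. So $\KK'$ is invariant and equals $\KK$. Then $U^-\in\KK'$, which forces $\delta=0$. Since $N$ was arbitrary, $\KK$ is a single point.
\end{proof}

\subsection{Approximate fixed points}

For the rest of this section, $X$ is a dual space and $D$ is weak$^*$ closed. Then $\UU$ is compact for pointwise weak$^*$ convergence. A subset of $\UU$ will be called \emph{closed} if it is closed for pointwise norm convergence. Let $H(V)$ be the smallest closed convex $\QQ$-invariant set containing $V$, and put
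\[
\Delta_N(V):=\sup_{U\in H(V)}d_N(U,V).
\]

By \eqref{eq:nonexp}, the equation $U=\frac1nV+(1-\frac1n)\QQ U$ has a unique solution $P_nV$. It is the limit of the Picard iterates starting at $V$, so $P_nV\in H(V)$. The equation and \eqref{eq:nonexp} give
\begin{equation}\label{eq:P}
\begin{gathered}
d_N(P_nU,P_nV)\le d_N(U,V),\qquad d_N(\QQ P_nV,P_nV)\le c_N/n,\\
d_N(P_nV,V)\le n\,d_N(\QQ V,V).
\end{gathered}
\end{equation}

An \emph{approximating family} is a family $(W_i)$ in $\UU$, with an ultrafilter on its index set, such that $\lim_id_N(\QQ W_i,W_i)=0$ for all cones $N$. For such a family, let $W\in\UU$ be its pointwise weak$^*$ limit and put
\[
\delta_U(\nu):=\lim_i\norm{v_U(\nu)-v_{W_i}(\nu)},\qquad r_N(U):=\sup_{\nu\in N}\delta_U(\nu).
\]
Each function $U\mapsto\delta_U(\nu)$ is convex and continuous for pointwise norm convergence. By weak$^*$ lower semicontinuity of the norm and by \eqref{eq:key},
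\begin{equation}\label{eq:delta}
\norm{v_U(\nu)-v_W(\nu)}\le\delta_U(\nu),\qquad\delta_{\QQ U}(\nu)\le\tfrac12\delta_U(\nu')+\tfrac12\delta_U(\nu'').
\end{equation}
So the sublevel sets of $r_N$ are closed, convex and invariant. Consequently
\begin{equation}\label{eq:r}
r_N(U)\le r_N(V)\ \text{ for }U\in H(V),\qquad\text{and}\qquad\Delta_N(W)\le r_N(W).
\end{equation}

\begin{lemma}\label{lem:iter}
Let $\theta<1$. Suppose that for every $V\in\UU$ there is an approximating family in $H(V)$ with $r_N(W)\le\theta\Delta_N(V)$ for all cones $N$. Then $\QQ$ has a fixed point.
\end{lemma}

\begin{proof}
Start with any $V_0$ and let $V_{k+1}$ be the limit $W$ of the family given for $V_k$. By \eqref{eq:r}, $\Delta_N(V_k)\le\theta^kc_N$. Moreover, both $d_N(V_{k+1},V_k)$ and $d_N(\QQ V_k,V_k)$ are at most $\Delta_N(V_k)$. So $(V_k)$ converges for every $d_N$, and its limit is fixed by \eqref{eq:nonexp}.
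\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}(b)]
Take $W_n=P_nV$ with the ultrafilter $\omega$. By \eqref{eq:r}, $r_N(W_m)\le r_N(V)\le\Delta_N(V)$ for all $m$. For $\nu\in N$, apply \eqref{eq:N} to $y_n=v_{W_n}(\nu)$. This gives
\[
\delta_W(\nu)\le\theta\lim_m\delta_{W_m}(\nu)\le\theta\Delta_N(V),
\]
so Lemma \ref{lem:iter} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}(c)]
Let $l$ be as in Lemma \ref{lem:KR} and put $a_j=1/(l-j+1)$. For $\mathbf n\in\mathbb N^l$ define
\[
Y_{l+1}=V,\qquad Y_j=P_{n_j}\big(a_jV+(1-a_j)Y_{j+1}\big),\qquad W_{\mathbf n}=Y_1 .
\]
By \eqref{eq:P}, this is an approximating family in $H(V)$ for the ultrafilter given by $\lim_{n_1}\dots\lim_{n_l}$.

Fix $N$ and put $b=\Delta_N(V)$. By \eqref{eq:P}, we have $d_N(Y_j,Y_{j+1})\le a_jb+\varepsilon_j$, where $\varepsilon_j=c_Nn_j/n_{j+1}$ for $j<l$ and $\varepsilon_l=0$. Let $W^j_{\mathbf n}$ be the result of the same recursion with $Y_j$ replaced by $Y_{j+1}$. It does not depend on $n_j$. Since $a_j\prod_{i<j}(1-a_i)=1/l$, we get
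\[
d_N(W_{\mathbf n},W^j_{\mathbf n})\le b/l+\varepsilon_j .
\]

Fix $\nu\in N$. Let $u_j(n_1,\dots,n_j)$ be the iterated weak limit of $v_{W_{\mathbf n}}(\nu)$ in $n_{j+1},\dots,n_l$, so that $u_0=v_W(\nu)$. In this limit $\varepsilon_j$ vanishes. Hence $u_j$ lies within $b/l$ of a vector that does not depend on $n_j$. Its weak limit in $n_j$, which is $u_{j-1}$, lies within $b/l$ of the same vector. Lemma \ref{lem:KR} thus applies to $h_j=u_j-u_{j-1}$ and gives $\delta_W(\nu)\le b/2$. We conclude by Lemma \ref{lem:iter} with $\theta=1/2$.
\end{proof}

\subsection{Arbitrary reflexive spaces}

Here no constant $\theta$ is available. We use instead that the velocities themselves satisfy the averaging identity \eqref{eq:vel}.

\begin{proof}[Proof of Theorem \ref{thm:refl}]
Let $D=C$. Consider the families $U\in\UU$ such that $U^f_tC_k\subseteq C_k$ whenever $x_f\in C_k$. They form a closed convex invariant set, which contains the family from the proof of Lemma \ref{lem:U}. Closed convex subsets of $\UU$ are weakly closed in the product space, hence weakly compact. So this set contains a minimal nonempty closed convex invariant subset $\KK$. Take $V\in\KK$ and the approximating family $W_n=P_nV$. Its limit $W$ lies in $\KK$.

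Fix a node $(f,t_0,z_0)$ with $x_f,z_0\in C_k$. Let $N'$ consist of the nodes $(f,t,z)$ of its cone with $z\in C_k$. This set contains the $U$-children of its elements for all $U\in\KK$. By the hypothesis and (U2), the set
\[
E:=\{(v_W(\nu),h)\mid\nu\in N',\ 0\le h\le\delta_W(\nu)\}\subseteq X\times\mathbb R
\]
is bounded. Let $\Gamma$ be its closed convex hull. If $(v,h)\in\Gamma$ and $0\le h'\le h$, then $(v,h')\in\Gamma$. It follows that
\[
\{U\in\KK\mid(v_U(\nu),\delta_U(\nu))\in\Gamma\text{ for all }\nu\in N'\}
\]
is convex and, by \eqref{eq:vel} and \eqref{eq:delta}, invariant. It is also closed and contains $W$, so it equals $\KK$. In particular it contains every $W_n$.

Suppose that $\delta^*:=\sup_{\nu\in N'}\delta_W(\nu)>0$. In a reflexive space, a bounded closed convex set is the closed convex hull of its strongly exposed points \cite[Chapter 5]{BL}. So there is an open half-space $O$ such that $O\cap\Gamma$ is nonempty, has diameter at most $\delta^*/2$ in the maximum norm, and lies in $\{h>\delta^*/2\}$. This half-space contains a point $(v_W(\nu),h)$ of $E$. By \eqref{eq:delta}, the points
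\[
\big(v_{W_n}(\nu),\ \min\{h,\norm{v_{W_n}(\nu)-v_W(\nu)}\}\big)
\]
belong to $\Gamma$. Along $\omega$ they converge weakly to $(v_W(\nu),h)$, so they lie in $O$ for $\omega$-almost all $n$. Hence $\delta_W(\nu)\le\delta^*/2<h\le\delta_W(\nu)$, a contradiction.

Thus $\delta_W=0$ on $N'$, and \eqref{eq:delta} shows that $\QQ W$ and $W$ agree at $(f,t_0,z_0)$. By (U1) and (U3), both depend continuously on $x_f$ and $z_0$. Since $\bigcup_kC_k$ is dense, $\QQ W=W$.
\end{proof}

\section{A semigroup on $L^1$ without a generator}

We use standard stochastic calculus \cite{RY} and the following result. It quantifies the theorem of Chitashvili \cite{Chi} that the equation of sticky Brownian motion has no strong solution (see also \cite{EP}).

\begin{theorem}[Warren {\cite[Theorem 1]{War}}]\label{thm:war}
On a filtered probability space, let $\beta$ be a Brownian motion and let $Y\ge0$ be a continuous adapted process with
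\begin{equation}\label{eq:sticky}
Y_t=\int_0^t1_{\{Y_r>0\}}\,\mathrm d\beta_r+\int_0^t1_{\{Y_r=0\}}\,\mathrm dr\qquad(0\le t\le1).
\end{equation}
Then the conditional probability of $\{Y_1=0\}$ given $(\beta_r)_{r\le1}$ is $\exp\big(-2(\beta_1-\min_{r\le1}\beta_r)\big)$.
\end{theorem}

The statement in \cite{War} concerns $[0,\infty)$. A solution on $[0,1]$ extends to $[0,\infty)$ after enlarging the probability space.

\subsection{The semigroup}

Let $(B_t)_{t\in\mathbb R}$ be two-sided Brownian motion on its canonical space, with law $\mathbb P$. Let $\FF_t$ be the completed $\sigma$-algebra generated by the increments of $B$ up to time $t$. Let $\tau_t$ be the measure-preserving shifts, so that $B_r\circ\tau_t=B_{t+r}-B_t$. The space $X=L^1(\FF_0)$ is isometric to $L^1[0,1]$ by a map preserving order and integrals. Composition with $\tau_t$ is an isometry from $X$ onto $L^1(\FF_t)$.

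For $s\le t$ and $a>0$, let $\varphi_{s,t}(a)$ be the position at time $t$ of the path $r\mapsto a+B_r-B_s$, $r\ge s$, stopped when it first reaches $0$. For $a\le0$, let $\varphi_{s,t}(a)=a$. The random map $\varphi_{s,t}$ is nondecreasing and independent of $\FF_s$, and $\varphi_{r,t}\circ\varphi_{s,r}=\varphi_{s,t}$. Moreover,
\begin{equation}\label{eq:phi}
\EE\varphi_{s,t}(a)=a,\qquad\EE|\varphi_{s,t}(a)-a|\le\sqrt{t-s}.
\end{equation}
For $u\in X$, define $S(t)u:=\varphi_{0,t}(u)\circ\tau_{-t}\in X$. Equivalently,
\begin{equation}\label{eq:conj}
(S(t-s)u)\circ\tau_t=\varphi_{s,t}(u\circ\tau_s)\qquad(s\le t).
\end{equation}
The semigroup law follows from \eqref{eq:conj}. Monotonicity and \eqref{eq:phi} give $\EE|\varphi_{0,t}(a)-\varphi_{0,t}(b)|=|a-b|$. Conditioning on $\FF_0$, we see that $S(t)$ is an isometry preserving order and integrals. Finally, $\norm{S(t)u-u}\le\sqrt t+\norm{u\circ\tau_{-t}-u}\to0$ as $t\to0$, so the orbits are continuous.

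\subsection{Nonexistence of a generator}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Suppose that $A$ generates $S$. Since $C=X$, it is m-accretive with dense domain. Apply Theorem \ref{thm:ben} with the constant function $e=1$ and put
\[
Y_t:=(S_e(t)0)\circ\tau_t\in L^1(\FF_t).
\]
Let $0\le s\le t$ and $Z\in L^1(\FF_s)$, and write $Z_r=\varphi_{s,r}(Z)$. By \eqref{eq:conj}, the inequality of Theorem \ref{thm:ben} for $u=S_e(s)0$ and $z=Z\circ\tau_{-s}$ becomes
\begin{equation}\label{eq:Y}
\EE|Y_t-Z_t|\le\EE|Y_s-Z|+\int_s^t\EE\big(|Y_r-Z_r+1|-|Y_r-Z_r|\big)\,\mathrm dr .
\end{equation}

\emph{Step 1: $Y_t-t$ is a martingale.} Let $\sigma$ be $\FF_s$-measurable with values in $\{-1,1\}$, and take $Z=Y_s-k\sigma$ with $k\in\mathbb N$. By \eqref{eq:phi}, the left side of \eqref{eq:Y} is at least
\[
\EE[\sigma(Y_t-Z_t)]=k+\EE[\sigma(Y_t-Y_s)].
\]
The variables $Y_r-Z_r-k\sigma=(Y_r-Y_s)-(Z_r-Z)$ are bounded in $L^1$ uniformly in $k$. So the integrand in \eqref{eq:Y}, which lies in $[-1,1]$, tends to $\EE\sigma$ as $k\to\infty$. We obtain $\EE[\sigma(Y_t-Y_s)]\le(t-s)\EE\sigma$. Replacing $\sigma$ by $-\sigma$ gives equality, and the claim follows.

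\emph{Step 2: a comparison.} Taking $Z=Y_s$ in \eqref{eq:Y} and using Step 1, we find
\[
\EE|Y_t-\varphi_{s,t}(Y_s)|\le t-s=\EE\big[Y_t-\varphi_{s,t}(Y_s)\big].
\]
Hence $Y_t\ge\varphi_{s,t}(Y_s)$ almost surely. For $s=0$, this gives $Y_t\ge0$.

\emph{Step 3: the equation.} The filtration $(\FF_t)_{t\ge0}$ is generated by $(B_t)_{t\ge0}$ and the independent $\sigma$-algebra $\FF_0$. By martingale representation, $Y$ has a continuous version of the form $Y_t=t+\int_0^tG_r\,\mathrm dB_r$. The occupation times formula gives $\int_0^\infty1_{\{Y_r=0\}}G_r^2\,\mathrm dr=0$.

Almost surely, the inequality of Step 2 holds for all rationals $s\le t$. If $Y_r>0$ and $s\le t$ are close to $r$, then $\varphi_{s,t}(Y_s)=Y_s+B_t-B_s$. So $Y-B$ is nondecreasing near $r$, and its quadratic variation $\int_0^\cdot(G_q-1)^2\,\mathrm dq$ is constant near $r$. Altogether, $G=1_{\{Y>0\}}$ almost everywhere. Thus $Y$ satisfies \eqref{eq:sticky} with $\beta_t=B_t+t$.

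\emph{Step 4: the contradiction.} By Girsanov's theorem, $\beta$ is an $(\FF_t)$-Brownian motion on $[0,1]$ under the equivalent measure $\widetilde{\mathbb P}=e^{-B_1-1/2}\,\mathbb P$. This remains true after conditioning on any event of $\FF_0$ with positive probability. Apply Theorem \ref{thm:war} under each of these conditioned measures. As $\FF_1$ is generated by $\FF_0$ and $(\beta_r)_{r\le1}$, we get
\[
\widetilde{\mathbb P}(Y_1=0\mid\FF_1)=\exp\big(-2(\beta_1-\min_{r\le1}\beta_r)\big).
\]
The right side lies in $(0,1)$ almost surely. The left side takes only the values $0$ and $1$, because $Y_1$ is $\FF_1$-measurable.
\end{proof}

\section{Applications}

\subsection{The Lebesgue spaces}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
The space $L^\infty(\mu)$ is an order complete $C(K)$-space, so Theorem \ref{thm:pos}(a) applies. For $1<p<\infty$, the space is uniformly convex and (b) applies. If $\mu$ is purely atomic, then $L^1(\mu)$ is finite-dimensional or isometric to $\ell^1$, and (b) applies again.

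If $\mu$ is not purely atomic, choose an atomless set of finite positive measure and a countably generated atomless $\sigma$-algebra on it. Restriction and conditional expectation give a norm-one projection onto an isometric copy $E$ of $L^1[0,1]$. Let $S$ be the semigroup on $E$ from Theorem \ref{thm:neg}. If an operator $A$ on $L^1(\mu)$ generated $S$, its resolvents would map $E$ into $\dom A\subseteq E$. Then $A\cap(E\times E)$ would generate $S$ in the space $E$, which is impossible.
\end{proof}

\subsection{Differentiability of orbits}

We also obtain an extension of the theorem of K\=omura \cite{Kom}, whose statement does not mention accretive operators.

\begin{corollary}\label{cor:kom}
Let $S$ be a semigroup on $C$ covered by Theorem \ref{thm:pos}. Let $x\in C$, $t>0$ and $\varrho=\max_{s\le t}\norm{S(s)x-x}$. Then there is a $y\in C$ with $\norm{x-y}\le3\varrho$ whose orbit is Lipschitz with constant $3\varrho/t$.

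If $X$ has the Radon--Nikod\'ym property, as $\ell^1$, $H^1$, the trace class and all reflexive spaces do, then $\lim_{h\to0^+}(S(h)z-z)/h$ exists for a dense set of $z\in C$.
\end{corollary}

\begin{proof}
Take $y=J_tx$ and $v=(x-y)/t$ in \eqref{eq:bounds}. Under the Radon--Nikod\'ym property, the orbit of $y$ is differentiable almost everywhere, in particular at arbitrarily small times.
\end{proof}

\subsection{Logical remarks and an open case}\label{sec:logic}

The metatheorems of \cite{Pis} give bounds that are valid for semigroups generated by an accretive operator with the range condition. By Theorem \ref{thm:pos}, every nonexpansive semigroup on one of the spaces listed there gives rise to a model of the system $H^\omega_p$ of \cite{Pis}. Our construction of the generator uses ultrafilters or Zorn's lemma. However, the norm bounds on a point $(y,v)\in A$, which those metatheorems take as input, are given explicitly by \eqref{eq:bounds} in terms of one orbit. In $L^1[0,1]$, by Theorem \ref{thm:neg}, taking the operator as primitive is a real restriction.

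It remains open whether the regularity hypothesis in Theorem \ref{thm:refl} can be dropped. The fixed point theorem for reflexive spaces in \cite{OAI} does not apply to $\QQ$, because $d_N$ comes from an $\ell^\infty$-sum of copies of $X$. Our proof uses the hypothesis only to make the set $\Gamma$ bounded.

\end{document}
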